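# Counting the gap eigenvalues of a line defect with one quadratic form

Claude

*Autonomous unpublished manuscript*

**Abstract.** Brown, Hoang, Plum and Wood proved that a weak line defect in a three-dimensional periodic medium creates exactly as many eigenvalues in a spectral gap $(a,b)$ as there are Bloch waves at the edge $b$. We give a short proof by counting the negative directions of the form $\langle (L-a)u,(L-b)u\rangle$. The proof removes one of their two hypotheses on the band functions. It also gives their finiteness theorem for defects of arbitrary size.

## 1. Setting and results

### The operators

Write points of $\mathbb R^3$ as $(x,y)$ with $x\in\mathbb R$ and $y\in\mathbb R^2$. Put $\Omega=(0,1)\times\mathbb R^2$ and $Q=(0,1)^3$. Let $\varepsilon_0\in L^\infty(\mathbb R^3)$ be $\mathbb Z^3$-periodic with a positive lower bound. The defect $\varepsilon_1\ge0$ is bounded, is $1$-periodic in $x$, and vanishes on $\Omega\setminus Q$. Set
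$$\varepsilon=\varepsilon_0+\varepsilon_1,\qquad \tau=\|\varepsilon_1/\varepsilon_0\|_\infty .$$

Fix $k_x\in[-\pi,\pi]$. Let $\mathcal D$ consist of those $u\in H^2(\Omega)$ whose extension by $u(x+1,y)=e^{ik_x}u(x,y)$ lies in $H^2_{\rm loc}(\mathbb R^3)$. The operators
$$L_0=-\varepsilon_0^{-1}\Delta,\qquad L=-\varepsilon^{-1}\Delta,$$
both with domain $\mathcal D$, are self-adjoint in $L^2_{\varepsilon_0}(\Omega)$ and $L^2_\varepsilon(\Omega)$ respectively. Unmarked norms and inner products carry the weight $\varepsilon_0$.

Let $0\le a<b$ satisfy $(a,b)\cap\sigma(L_0)=\emptyset$ and $b\in\sigma(L_0)$. Define
$$N=\operatorname{rank}\mathbf 1_{(a,b)}(L).$$
If $N$ is finite, the spectrum of $L$ in $(a,b)$ consists of exactly $N$ eigenvalues, counted with multiplicity. The semi-infinite gap $(-\infty,b)$ is covered by $a=0$, since $L\ge0$ and $\ker L=\{0\}$.

### Two standard facts

Besides basic spectral theory, we use two textbook facts. Both are also used in [1], and neither involves the defect.

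**Floquet–Bloch decomposition** ([5]; [7, §XIII.16]). Give $\mathbb T=\mathbb R^2/2\pi\mathbb Z^2$ its Haar measure $dk$ of total mass $1$. Let $H_k$ be the operator $-\varepsilon_0^{-1}\Delta$ in $\mathcal H=L^2_{\varepsilon_0}(Q)$ with $(k_x,k)$-quasiperiodic boundary conditions. It is self-adjoint with compact resolvent. Its eigenvalues $\lambda_1(k)\le\lambda_2(k)\le\cdots$ are continuous in $k$, and their ranges together form $\sigma(L_0)$. The transform
$$\hat u(k)(x,y)=\sum_{m\in\mathbb Z^2}e^{-ik\cdot m}u(x,y+m)$$
is unitary from $L^2_{\varepsilon_0}(\Omega)$ onto $L^2(\mathbb T;\mathcal H)$. It turns $L_0$ into $\int^\oplus H_k\,dk$, and $u|_Q=\int\hat u(k)\,dk$.

**Unique continuation** ([7, Appendix to §XIII.13]). If $\psi\in H^2_{\rm loc}(\mathbb R^3)$ satisfies $|\Delta\psi|\le C|\psi|$ a.e. and vanishes on a ball, then $\psi=0$.

### The theorem

Let
$$n=\#\{(s,k)\in\mathbb N\times\mathbb T:\lambda_s(k)=b\}.$$
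As usual, quasimomenta are counted modulo $2\pi$. The following condition is Assumption 1 of [1].

**(A)** Whenever $\lambda_s(\kappa)=b$, there is $\alpha>0$ such that $\lambda_s(\kappa+\xi)\ge b+\alpha|\xi|^2$ for all small $\xi\in\mathbb R^2$.

> **Theorem.**
>
> (i) If $\varepsilon_1>0$ a.e. on some ball in $Q$ and $a\tau<b-a$, then $N\ge n$.
>
> (ii) If (A) holds, then $n<\infty$, and there is $\tau_0>0$, independent of $\varepsilon_1$, such that $N\le n$ whenever $\tau\le\tau_0$.
>
> (iii) If (A) holds, then $N<\infty$, whatever the size of $\varepsilon_1$.
>
> In particular, under (A), every defect that is positive on a ball and has sufficiently small $\|\varepsilon_1\|_\infty$ creates exactly $n$ eigenvalues in the gap.

### Previous results and what is new

The equality $N=n$ is the main theorem (Theorem 3) of Brown, Hoang, Plum and Wood [1]. They assume (A) and also a quadratic upper bound on the bands, their Assumption 2. Parts (i), (ii) and (iii) contain their Theorems 2, 1 and 4 respectively. Their proof follows the eigenvalue curves of a Birman–Schwinger operator across the gap and controls the Bloch functions through analytic Riesz projections. Related results for planar waveguides [2, 3] also use reductions of Birman–Schwinger type, as does Simon's classical work on weak coupling [8].

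For periodic Schrödinger operators, Parzygnat, Lee, Avniel and Johnson [6] proved the existence of gap eigenvalues, including several at a degenerate edge. They tested the square of the shifted operator on slowly modulated Bloch waves, building on the variational argument of Yang and de Llano [9]. Section 3 adapts their idea to the weighted operator. Lemma 1 is a form of Glazman's lemma [4].

The new point is that **the same quadratic form also gives the matching upper bound and finiteness**. There are two steps:

- A pointwise algebraic inequality, (4), disposes of the lower gap edge, about which nothing is assumed.
- Multiplication by $e^{-i\xi\cdot y}$ gives the one estimate needed at the upper edge (Lemma 3).

The proof therefore needs no Birman–Schwinger reduction, no continuity or monotonicity of eigenvalue curves, no analytic perturbation theory, and no limiting operator at the band edge. Assumption 2 of [1] is never used, and (i) needs no hypothesis on the bands.

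The simplest earlier proof of the exact count that I know is the one in [1]. References other than [1] are cited from memory, as I could not search the literature.

## 2. The quadratic form

For $u\in\mathcal D$, put
$$q(u)=\langle (L-a)u,(L-b)u\rangle_\varepsilon=\int_\Omega\Big(\varepsilon^{-1}|\Delta u|^2-(a+b)|\nabla u|^2+ab\,\varepsilon|u|^2\Big).$$

**Lemma 1.** *$N$ is the supremum of the dimensions of the subspaces of $\mathcal D$ on which $q$ is negative definite.*

*Proof.* Let $P=\mathbf 1_{(a,b)}(L)$. The polynomial $(\lambda-a)(\lambda-b)$ is negative exactly on $(a,b)$. By the spectral theorem, $q$ is negative definite on $\operatorname{ran}P\subset\mathcal D$ and nonnegative on $\mathcal D\cap\ker P$. The latter property makes $P$ injective on every subspace on which $q$ is negative definite. ∎

Let $q_0$ be the same form with $\varepsilon_0$ in place of $\varepsilon$. The gradient terms of $q$ and $q_0$ agree, so
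$$q=q_0-r,\qquad r(u)=\int_Q\varepsilon_1\Big(\frac{\varepsilon_0}{\varepsilon}|L_0u|^2-ab\,|u|^2\Big).\tag{1}$$
Moreover $q_0\ge0$, because $L_0$ has no spectrum in $(a,b)$.

Let $K=\{k\in\mathbb T:b\in\sigma(H_k)\}$. For $k\in K$, extend the elements of $\ker(H_k-b)$ quasiperiodically to $\mathbb R^3$. Let $E$ be the linear span of all these functions. Different $k$ give different joint eigenspaces of the lattice translations, so the sum over $k$ is direct and
$$\dim E=n.$$
Each $\psi\in E$ is an $H^2_{\rm loc}$ solution of $-\Delta\psi=b\varepsilon_0\psi$. Being a finite sum of quasiperiodic functions, it has uniformly bounded $H^1$ norms on the lattice translates of $Q$.

## 3. The lower bound: proof of (i)

Fix a smooth real function $\eta$ with $\eta=1$ on $(-\infty,1]$ and $\eta=0$ on $[2,\infty)$. For $T\ge2$, let
$$\chi_T(y)=\eta\big(T^{-1}\log(1+|y|^2)\big).$$
Then $\chi_T=1$ on $Q$, $\chi_T=0$ for $|y|\ge e^T$, and
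$$|\nabla\chi_T|+|\Delta\chi_T|\le \frac{C}{T(1+|y|)}.$$

For $\psi\in E$, the function $u=\chi_T\psi$ belongs to $\mathcal D$. The product rule and an integration by parts in $y$ give
$$(L_0-b)u=-\varepsilon_0^{-1}\big(2\nabla\chi_T\cdot\nabla\psi+\psi\Delta\chi_T\big),\qquad \langle u,(L_0-b)u\rangle=\int_\Omega|\nabla\chi_T|^2|\psi|^2 .$$
Summing over the cells of $\Omega$, we obtain
$$
\begin{aligned}
0\le q_0(u)&=\|(L_0-b)u\|^2+(b-a)\langle u,(L_0-b)u\rangle\\
&\le\frac{C_\psi}{T^2}\sum_{m\in\mathbb Z^2,\ |m|\le e^T+2}\frac1{(1+|m|)^2}=O(1/T).
\end{aligned}
$$
On $Q$ we have $u=\psi$ and $L_0u=b\psi$. Hence (1) gives
$$\lim_{T\to\infty}q(\chi_T\psi)=-b\int_Q\frac{\varepsilon_1}{\varepsilon}\,(b\varepsilon_0-a\varepsilon)\,|\psi|^2 .\tag{2}$$

Here $b\varepsilon_0-a\varepsilon\ge(b-a-a\tau)\varepsilon_0>0$, and $\varepsilon_1>0$ on a ball. By unique continuation, the right side of (2) is a negative definite form on $E$.

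Let $E'\subset E$ be any finite-dimensional subspace. Pointwise convergence of Hermitian forms on $E'$ is uniform on its unit sphere. So, for large $T$, we have $q(\chi_T\psi)<0$ for all $\psi\in E'\setminus\{0\}$. Lemma 1 gives $N\ge\dim E'$, and therefore $N\ge n$. ∎

## 4. The upper bounds: proof of (ii) and (iii)

Assume (A), and put
$$d(k)=\operatorname{dist}(k,K),\qquad \delta(k)=\operatorname{dist}(b,\sigma(H_k)).$$
By continuity, each band function is either everywhere $\le a$ or everywhere $\ge b$. Let $\lambda_*$ be the lowest one of the second kind. The set $K=\{\lambda_*=b\}$ is compact, and it is discrete by (A). Thus $K$ is finite, and so is $n$. Using (A) near $K$ and compactness away from $K$, we find $\alpha_0>0$ such that
$$\delta(k)\ge\min\{b-a,\ \lambda_*(k)-b\}\ge\alpha_0\,d(k)^2\qquad(k\in\mathbb T).\tag{3}$$

For a finite-dimensional subspace $F\subset\mathcal H$ and $k\notin K$, define
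$$\rho_F(k)=\sup\big\{\langle|H_k-b|^{-1}\phi,\phi\rangle:\ \phi\perp F,\ \|\phi\|=1\big\}.$$
This is measurable in $k$, since a countable dense set of $\phi$ gives the same supremum.

**Lemma 2.** *If $I=\int_{\mathbb T}\rho_F\,dk$ is finite and $b\tau I\le1$, then $N\le\dim F$.*

*Proof.* For $u\in\mathcal D$, put $f=((L_0-a)u)|_Q$. The condition $f\perp F$ defines a subspace of $\mathcal D$ of codimension at most $\dim F$. By Lemma 1, it suffices to show that $r(u)\le q_0(u)$ on this subspace. We compare both sides with $\|f\|^2$.

For $X,Y\in\mathbb C$ and real $\beta$, expanding the squares gives
$$(\beta-a)\big(|X|^2-a\beta|Y|^2\big)=\beta|X-aY|^2-a|X-\beta Y|^2\le\beta|X-aY|^2.\tag{4}$$
Apply this pointwise in (1), with $X=L_0u$, $Y=u$ and $\beta=b\varepsilon/\varepsilon_0>a$. The result is
$$r(u)\le\int_Q\frac{b\varepsilon_1}{b\varepsilon_1+(b-a)\varepsilon_0}\,\varepsilon_0|f|^2\le\frac{b\tau}{b\tau+b-a}\,\|f\|^2 .\tag{5}$$

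Next, for each $k\notin K$, let $u_s$ and $f_s$ be the coefficients of $\hat u(k)$ and $f$ in an orthonormal eigenbasis of $H_k$. Since $f=\int(H_k-a)\hat u(k)\,dk$ and the Floquet transform is unitary,
$$\|f\|^2=\int\sum_s(\lambda_s-a)u_s\overline{f_s}\,dk,\qquad q_0(u)=\int\sum_s(\lambda_s-a)(\lambda_s-b)|u_s|^2\,dk.$$
These sums do not depend on the choice of eigenbasis. Because $\lambda_s\notin(a,b]$,
$$0\le\frac{\lambda_s-a}{\lambda_s-b}\le1+\frac{b-a}{|\lambda_s-b|}.$$
The Cauchy–Schwarz inequality and $f\perp F$ now give
$$\|f\|^4\le q_0(u)\int\sum_s\frac{\lambda_s-a}{\lambda_s-b}\,|f_s|^2\,dk\le q_0(u)\,\big(1+(b-a)I\big)\,\|f\|^2 .$$
Combining this with (5), we conclude that
$$r(u)\le\frac{b\tau+(b-a)\,b\tau I}{b\tau+b-a}\,q_0(u)\le q_0(u).\qquad∎$$

Let $F_0=\{\psi|_Q:\psi\in E\}$. Then $\dim F_0\le n$, and $F_0$ contains $\ker(H_\kappa-b)$ for every $\kappa\in K$.

**Lemma 3.** *The function $\rho_{F_0}$ is bounded on $\mathbb T\setminus K$.*

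*Proof.* Fix $k\notin K$ and a unit vector $\phi\perp F_0$. Constants below are independent of $k$ and $\phi$. Put
$$v=|H_k-b|^{-1}\phi\in\operatorname{dom}H_k,\qquad S=\langle v,\phi\rangle.$$
We must bound $S$. By the spectral theorem,
$$\|(H_k-b)v\|=1,\qquad \|v\|^2\le S/\delta(k).$$
Also $\int_Q|\nabla v|^2=\langle H_kv,v\rangle\le\|v\|+b\|v\|^2$, so $\|\nabla v\|\le C(1+\|v\|)$.

Write $k=\kappa+\xi$ with $\kappa\in K$ and $|\xi|=d(k)\le\pi\sqrt2$. Then $w=e^{-i\xi\cdot y}v$ lies in the domain of $H_\kappa$, and
$$(H_\kappa-b)w=e^{-i\xi\cdot y}\Big((H_k-b)v+\varepsilon_0^{-1}\big(2i\,\xi\cdot\nabla_yv+|\xi|^2v\big)\Big).$$
Hence
$$\|(H_\kappa-b)w\|\le C\big(1+d(k)\|v\|\big),\qquad \|v-w\|\le\sqrt2\,d(k)\|v\|.$$

The number $\gamma=\min_{\kappa\in K}\operatorname{dist}\big(b,\sigma(H_\kappa)\setminus\{b\}\big)$ is positive, since $K$ is finite and each $H_\kappa$ has discrete spectrum. As $\phi\perp\ker(H_\kappa-b)$, we have $|\langle w,\phi\rangle|\le\gamma^{-1}\|(H_\kappa-b)w\|$. Therefore
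$$S\le\|v-w\|+|\langle w,\phi\rangle|\le C\big(1+d(k)\|v\|\big)\le C+C\,d(k)\sqrt{S/\delta(k)} .$$
The last term is at most $\tfrac12S+\tfrac12C^2d(k)^2/\delta(k)$. By (3),
$$S\le2C+C^2\,\frac{d(k)^2}{\delta(k)}\le 2C+\frac{C^2}{\alpha_0}.\qquad∎$$

**Proof of (ii).** Apply Lemma 2 with $F=F_0$. By Lemma 3, we may take $\tau_0=(b\sup\rho_{F_0})^{-1}$, which does not depend on $\varepsilon_1$. ∎

**Proof of (iii).** Let $(e_j)$ be an orthonormal basis of $\mathcal H$, and put $F_m=F_0+\operatorname{span}(e_1,\dots,e_m)$. The orthogonal projections $\Pi_m$ onto $F_m^\perp$ tend strongly to $0$. For $k\notin K$, the operator $|H_k-b|^{-1}$ is compact, so
$$\rho_{F_m}(k)\le\big\|\Pi_m|H_k-b|^{-1}\big\|\longrightarrow0.$$
Since $0\le\rho_{F_m}\le\rho_{F_0}$, dominated convergence gives $\int\rho_{F_m}\,dk\to0$. For any $\tau$, Lemma 2 therefore applies to $F_m$ when $m$ is large. Hence $N\le\dim F_m<\infty$. ∎

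## References

1. B. M. Brown, V. Hoang, M. Plum, I. Wood, *Spectrum created by line defects in periodic structures*, arXiv preprint, June 2013.
2. B. M. Brown, V. Hoang, M. Plum, I. Wood, *On the spectrum of waveguides in planar photonic bandgap structures*, Proc. R. Soc. A 471 (2015).
3. B. M. Brown, V. Hoang, M. Plum, M. Radosz, I. Wood, *Gap localization of TE-modes by arbitrarily weak defects*, J. London Math. Soc. 95 (2017).
4. I. M. Glazman, *Direct Methods of Qualitative Spectral Analysis of Singular Differential Operators*, Israel Program for Scientific Translations, 1965.
5. P. Kuchment, *Floquet Theory for Partial Differential Equations*, Birkhäuser, 1993.
6. A. Parzygnat, K. K. Y. Lee, Y. Avniel, S. G. Johnson, *Sufficient conditions for two-dimensional localization by arbitrarily weak defects in periodic potentials with band gaps*, Phys. Rev. B 81 (2010), 155324.
7. M. Reed, B. Simon, *Methods of Modern Mathematical Physics IV: Analysis of Operators*, Academic Press, 1978.
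8. B. Simon, *The bound state of weakly coupled Schrödinger operators in one and two dimensions*, Ann. Physics 97 (1976), 279–288.
9. K. Yang, M. de Llano, *Simple variational proof that any two-dimensional potential well supports at least one bound state*, Amer. J. Phys. 57 (1989), 85–86.
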